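\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\bX{\mathbf X}
\def\bY{\mathbf Y}
\def\bZ{\mathbf Z}

\title{The exponential rate in generalized arithmetic Kakeya}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pohoata and Zakharov attached an arithmetic Kakeya exponent $\beta(R)$ to each finite set of slopes $R$ which affinely spans $\Q^d$. They showed that for $d=1$ the defining inequality implies a stronger homogeneous one, and they iterated the latter to bound $\beta(R^d)$.

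We extend the homogenization theorem to every dimension, and we improve the exponential rate of the iteration. For three slopes the new rate is optimal: $\beta(R^d)=d(1+3^{-d+O(\sqrt d)})$ for every three-element set $R\subset\Q$.
\end{abstract}

\maketitle

\section{Introduction}

A Besicovitch set is a subset of $\R^n$ with a unit segment in each direction, and the Kakeya conjecture predicts that all such sets have dimension $n$. Davies \cite{Davies} proved this for $n=2$ and Wang and Zahl \cite{WZ} for $n=3$. A proof for $n=4$ has recently been announced \cite{OpenAI}. Bourgain \cite{Bourgain2} observed that finitely many parallel slices of a Besicovitch set lead to a question about sums and differences, and Katz and Tao \cite{KT1,KT2} developed this approach further.

We study a version of that question which was introduced by Pohoata and Zakharov \cite{PZ} and corresponds to $d$-dimensional disks in place of segments. Throughout the paper random variables take finitely many values, and $H$ denotes Shannon entropy. Let $R\subset\Q^d$ be a finite set which affinely spans $\Q^d$. Write $\beta(R)$ for the best constant in the inequality
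\begin{equation}\label{eq:def}
H(Y)\le\beta(R)\max_{r\in R}H(X+r\cdot Y),
\end{equation}
where $X,Y_1,\ldots,Y_d$ range over integer random variables, $Y=(Y_1,\ldots,Y_d)$ and $r\cdot Y=r_1Y_1+\ldots+r_dY_d$. One has $d<\beta(R)\le d+1$. As in \cite{PZ}, we measure how close $\beta(R)$ is to $d$ by
\[
\delta(R)=\frac{\beta(R)}{\beta(R)-d},\qquad\text{so that}\qquad \beta(R)=d\,\frac{\delta(R)}{\delta(R)-1}.
\]
A larger $\delta(R)$ thus means a stronger inequality. In the entropy formulation of Green and Ruzsa \cite{GR}, the arithmetic Kakeya conjecture is the following statement about $d=1$.

\begin{conj}\label{conj:AK}
The numbers $\delta(R)$, for finite $R\subset\Q$, are unbounded.
\end{conj}

Katz and Tao \cite{KT2} proved that for every $\varepsilon>0$ some finite $R\subset\Q$ has $\beta(R)\le\alpha+\varepsilon$, where $\alpha=1.675\ldots$ is a root of $\alpha^3-4\alpha+2$. This corresponds to $\delta=\frac{\alpha}{\alpha-1}=2.481\ldots$.

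In Euclidean space, Bourgain \cite{Bourgain1991} and Oberlin \cite{Oberlin} obtained estimates for disks by iterating estimates for lines. Pohoata and Zakharov carried out such an iteration in the arithmetic setting. They first showed \cite[Theorem 1]{PZ} that for $d=1$ the inequality \eqref{eq:def} can be made homogeneous, by adding a multiple of $H(X|Y)$ to its left hand side, at no cost in the constant. From this they deduced \cite[Theorem 2]{PZ} that
\begin{equation}\label{eq:PZ}
\delta(R^d)\ge\delta(R)^d\qquad\text{for all finite }R\subset\Q\text{ with }|R|\ge2.
\end{equation}
We are not aware of any later improvement of \eqref{eq:PZ} in the literature.

We strengthen both theorems. First, homogenization is possible in every dimension.

\begin{theorem}\label{thm:hom}
Let $R\subset\Q^d$ be a finite set which affinely spans $\Q^d$, and let $\delta=\delta(R)$. Then all integer random variables $X,Y_1,\ldots,Y_d$ satisfy
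\begin{equation}\label{eq:hom}
\max_{r\in R}H(X+r\cdot Y)\ge\Big(1-\frac1\delta\Big)\frac{H(Y)}{d}+\frac1\delta H(X|Y).
\end{equation}
\end{theorem}

The proof for $d=1$ in \cite{PZ} passes through a Freiman embedding and a Fourier-analytic estimate for sumsets with progressions. Ours is a short application of random binning with a linear map, in the manner of Slepian--Wolf \cite{SW} and K\"orner--Marton \cite{KM}. The result is an arithmetic relative of Chan's theorem on balanced information inequalities \cite{Chan}. It allows us to extend \eqref{eq:PZ} to factors of any dimension.

\begin{cor}\label{cor:product}
If finite sets $R$ and $R'$ affinely span $\Q^d$ and $\Q^e$, then $\delta(R\times R')\ge\delta(R)\delta(R')$.
\end{cor}

By Corollary \ref{cor:product} and Fekete's lemma, each finite $R\subset\Q$ with $|R|\ge2$ has a well-defined rate
\[
\Lambda(R)=\lim_{d\to\infty}\delta(R^d)^{1/d}.
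\]
A standard construction (Lemma \ref{lem:trivial}) gives $\delta(R^d)\le|R|^d$, and so $\delta(R)\le\Lambda(R)\le|R|$. For two slopes the two bounds agree, and \eqref{eq:PZ} is an equality. Our main result gives a better lower bound for larger sets.

\begin{theorem}\label{thm:main}
Let $R\subset\Q$ be a finite set with $|R|\ge3$ and let $t\in R$. Then
\[
\delta(R^d)\ge\big(1+\delta(R\setminus\{t\})\big)^{d-O_R(d^{2/3})}.
\]
In particular, $\Lambda(R)\ge1+\delta(R\setminus\{t\})$.
\end{theorem}

The new base is never smaller than the base $\delta(R)$ in \eqref{eq:PZ}, by Lemma \ref{lem:remove}. If we add one slope to the sets of Katz and Tao, we obtain
\[
\sup_{R\subset\Q^d}\delta(R)\ge\Big(\frac{2\alpha-1}{\alpha-1}-o(1)\Big)^d\qquad\text{as }d\to\infty,
\]
which raises the base $2.481\ldots$ of \cite{PZ} by one. For three slopes the method determines the rate exactly, with an error term which does not depend on the slopes.

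\begin{theorem}\label{thm:three}
There is an absolute constant $C$ such that for every three-element set $R\subset\Q$ and every $d\ge1$,
\[
3^{d-C\sqrt d}\le\delta(R^d)\le3^d.
\]
\end{theorem}

Theorem \ref{thm:three} could not be obtained from \eqref{eq:PZ} even if $\delta(R)$ were known exactly. Indeed, a construction of Shin \cite[Theorem 1.1]{Shin} gives $\delta(R)\le\log12/\log3<2.262$ whenever $|R|=3$. Moreover, Tao \cite{Tao} showed that for such sets $\delta(R)$ tends to $2$ as the arithmetic complexity of $R$ grows. By Theorem \ref{thm:three}, this dependence on $R$ leaves no trace in $\Lambda(R)$.

Here is a combinatorial form of the theorem. Let $F_d(N)$ be the least size of a set of integers which, for all $y_1,\ldots,y_d\in\{1,\ldots,N\}$, contains a translate of the progression $\{r_1y_1+\ldots+r_dy_d:\ r_i\in\{0,1,2\}\}$.

\begin{cor}\label{cor:GAP}
We have $N^{1-3^{-d+C\sqrt d}}\le F_d(N)\le O_d\big(N^{1-3^{-d}}\big)$.
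\end{cor}

The proof of Theorem \ref{thm:main} builds on the basic iteration of Katz and Tao \cite{KT2}, in which two random lines are glued at a point and a sum-difference inequality is applied after conditioning on a linear function of the pair. We glue many lines at one point and condition on the differences of their directions. This is efficient only when the glued directions have nearly maximal joint entropy, which cannot be guaranteed for $d=1$. For large $d$, however, the grid $R^d$ has many coordinate lines through each point, and we can choose among them so as to keep the joint entropy large.

The statement that one would like to have is the following.

\begin{conj}\label{conj:rate}
We have $\Lambda(R)=|R|$ for every finite $R\subset\Q$ with $|R|\ge2$.
\end{conj}

We prove this only for $|R|\le3$. Our gluing step uses up the freedom to choose among directions, and we do not know how to perform it a second time. We also obtain nothing new on Conjecture \ref{conj:AK}.

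Section \ref{section2} collects the facts about entropy and the elementary bounds that we need. Section \ref{section3} contains the lemma used to choose the directions. Theorem \ref{thm:hom} and Corollary \ref{cor:product} are proved in Section \ref{section4}, and the remaining results in Section \ref{section5}.

\section{Preliminaries}\label{section2}

\subsection{Shannon entropy.}
Logarithms are natural. We freely use the chain rule, subadditivity, and the fact that conditioning does not increase entropy. Conditional mutual information is defined by
\[
I(A;B|W)=H(A|W)-H(A|B,W),
\]
and it is symmetric in $A$ and $B$. The data processing inequality says that if $A$ and $B$ are conditionally independent given $(X,W)$, then
\begin{equation}\label{eq:dp}
I(A;B|W)\le I(X;B|W).
\end{equation}
Fano's inequality says that if $A$ takes at most $K$ values and equals a function of $B$ with probability at least $1-\varepsilon$, then $H(A|B)\le\log2+\varepsilon\log K$.

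\subsection{Vector-valued variables and conditioning.}
The next lemma is a standard use of product constructions.

\begin{lemma}\label{lem:cond}
Fix $R$ and the constant in \eqref{eq:def} or \eqref{eq:hom}, and suppose that this inequality holds for all integer random variables. Then it holds for all $\Q^n$-valued random variables $X,Y_1,\ldots,Y_d$. It also remains true when every entropy in it is conditioned on a further random variable $W$.
\end{lemma}

\begin{proof}
A generic linear form $\Q^n\to\Q$ is injective on any given finite set. Applying such a form to $X,Y_1,\ldots,Y_d$ and clearing denominators, we get integer random variables for which all the entropies in the inequality are unchanged. This proves the first claim.

For the second, let $N$ be large. For each value $w$ of $W$ take $\lfloor N\Pr(W=w)\rfloor$ copies of $(X,Y)$ conditioned on $W=w$, with all copies independent, and concatenate them into vector-valued variables. Each entropy of the new variables is $N$ times the corresponding entropy conditioned on $W$, up to an error $O(1)$. Apply the first claim, divide by $N$ and let $N\to\infty$.
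\end{proof}

In particular, we may use rational random variables from now on. A change of variables then shows that $\delta(R)$ is invariant under translations and nonzero dilations of $R$.

\subsection{Elementary bounds.}
The upper bound below is the entropy form of a known construction of sets containing a translate of every $k$-element set; see \cite{ABS} and \cite{KLSS}.

\begin{lemma}\label{lem:trivial}
If a finite set $R$ affinely spans $\Q^d$, then $d+1\le\delta(R)\le|R|$.
\end{lemma}

\begin{proof}
The values of $X+r\cdot Y$ at $d+1$ affinely independent points $r$ determine $Y$. Hence $\beta(R)\le d+1$, which is the lower bound.

For the upper bound let $Y_1,\ldots,Y_d$ be independent and uniform on $\{0,\ldots,B-1\}^R$, and define $X\in\Q^R$ by
\[
X(r)=-r_1Y_1(r)-\ldots-r_dY_d(r),\qquad r\in R.
\]
For each $r\in R$, the coordinate of $X+r\cdot Y$ indexed by $r$ vanishes, and every other coordinate takes $O_R(B)$ values. So
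\[
H(Y)=d|R|\log B,\qquad H(X+r\cdot Y)\le(|R|-1)\log B+O_R(1).
\]
Letting $B\to\infty$ gives $\beta(R)\ge d|R|/(|R|-1)$, that is, $\delta(R)\le|R|$.
\end{proof}

Note that $\delta(S)\ge2$ for every finite $S\subset\Q$ with $|S|\ge2$, with equality if $|S|=2$.

\section{Resampling directions}\label{section3}

Think of $Y_1,\ldots,Y_m$ as the directions of $m$ lines through a point $X$. The following lemma produces $p$ lines through $X$ which are independent given $X$. When $p$ is much smaller than $m$, each of them contributes nearly as much information about $X$ as the joint entropy of $Y_1,\ldots,Y_m$ would suggest.

\begin{lemma}\label{lem:resample}
Let $X,W,Y_1,\ldots,Y_m$ be random variables with $H(Y_a|X,W)=u$ for all $a$. Let $p\ge1$ and put
\[
\bar y=\frac1mH(Y_1,\ldots,Y_m|W),\qquad \kappa=\sum_{i=0}^{p-1}\Big(1-\frac1m\Big)^i.
\]
Then there are indices $a_1,\ldots,a_p$ and random variables $Y_1',\ldots,Y_p'$ such that:
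\begin{itemize}
\item[(i)] $(X,W,Y_i')$ has the same distribution as $(X,W,Y_{a_i})$ for each $i$,
\item[(ii)] $Y_1',\ldots,Y_p'$ are conditionally independent given $(X,W)$,
\item[(iii)] $I(X;Y_1',\ldots,Y_p'|W)\ge\kappa(\bar y-u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $Y=(Y_1,\ldots,Y_m)$. We choose the indices one at a time. Once $a_i$ is chosen, we sample $Y_i'$ from the distribution of $Y_{a_i}$ given $(X,W)$, conditionally independently of $Y$ and of $Y_1',\ldots,Y_{i-1}'$. This ensures (i) and (ii). Put $Y'_{\le i}=(Y_1',\ldots,Y_i')$ and
\[
I_i=I(X;Y'_{\le i}|W)=H(Y'_{\le i}|W)-iu,\qquad I_0=0.
\]

Suppose that $a_1,\ldots,a_i$ have been chosen. Since $Y$ and $Y'_{\le i}$ are conditionally independent given $(X,W)$, subadditivity and \eqref{eq:dp} give
\[
\sum_{a=1}^mH(Y_a|Y'_{\le i},W)\ge H(Y|Y'_{\le i},W)=m\bar y-I(Y;Y'_{\le i}|W)\ge m\bar y-I_i.
\]
Let $a_{i+1}$ be the index of a largest term on the left. The triples $(W,Y'_{\le i},Y'_{i+1})$ and $(W,Y'_{\le i},Y_{a_{i+1}})$ have the same distribution, so
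\[
I_{i+1}=I_i+H(Y_{a_{i+1}}|Y'_{\le i},W)-u\ge\Big(1-\frac1m\Big)I_i+\bar y-u.
\]
Now (iii) follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm:hom}}\label{section4}

After dilating $R$ and $X$ by the same integer, we may assume that $R\subset\Z^d$. Put
\[
\beta=\beta(R),\qquad\tau=H(X|Y),\qquad M=\max_{r\in R}H(X+r\cdot Y).
\]
Since $1/\delta=(\beta-d)/\beta$, the inequality \eqref{eq:hom} is equivalent to
\begin{equation}\label{eq:goal}
H(Y)-d\tau\le\beta(M-\tau).
\end{equation}
We will find a conditioning which lowers each $H(X+r\cdot Y)$ by at least $\tau$ and lowers $H(Y)$ by at most $d\tau$, up to small errors.

Fix $\varepsilon>0$ and let $n$ be large. Let $(\bX,\bY_1,\ldots,\bY_d)$ consist of $n$ independent copies of $(X,Y_1,\ldots,Y_d)$, so that each component lies in $\Z^n$, and write $\bY=(\bY_1,\ldots,\bY_d)$. Choose a prime $q$ with
\[
e^{n(\tau+2\varepsilon)}\le q\le2e^{n(\tau+2\varepsilon)}.
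\]
Let $\phi:\Z^n\to\F_q$ be a uniformly random homomorphism, independent of $(\bX,\bY)$. For large $n$, distinct values of $\bX$ are distinct modulo $q$, so any two of them have the same image under $\phi$ with probability $1/q$.

We claim that
\begin{equation}\label{eq:eta}
\eta:=H(\phi(\bX)|\bY,\phi)=n\tau-o(n).
\end{equation}
For each value $\mathbf y$ of $\bY$, let $T(\mathbf y)$ be the set of $\mathbf x$ with $\Pr(\bX=\mathbf x|\bY=\mathbf y)\ge e^{-n(\tau+\varepsilon)}$. This set has at most $e^{n(\tau+\varepsilon)}$ elements. By the law of large numbers, $\bX\in T(\bY)$ with probability $1-o(1)$. The probability that some other element of $T(\bY)$ has the same image as $\bX$ is at most $e^{-n\varepsilon}$. So $\bX$ can be recovered from $(\phi(\bX),\bY,\phi)$ with probability $1-o(1)$, and Fano's inequality gives $H(\bX|\phi(\bX),\bY,\phi)=o(n)$. As $H(\bX|\bY,\phi)=n\tau$, this proves \eqref{eq:eta}.

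Now let
\[
W=\big(\phi,\ \phi(\bX),\ \phi(\bY_1),\ldots,\phi(\bY_d)\big).
\]
By the chain rule,
\[
H(\bY|W)=H(\bY|\phi)+H(W|\bY,\phi)-H(W|\phi)\ge nH(Y)+\eta-(d+1)\log q.
\]
Next take $r\in R$ and put $\bZ=\bX+r\cdot\bY$. Since $\phi$ is a homomorphism, $W$ determines $\phi(\bZ)$, and also $H(\phi(\bZ)|\phi)\ge H(\phi(\bZ)|\bY,\phi)=\eta$. Therefore
\[
H(\bZ|W)\le H(\bZ|\phi(\bZ),\phi)=H(\bZ)-H(\phi(\bZ)|\phi)\le nM-\eta.
\]
By Lemma \ref{lem:cond} we may apply \eqref{eq:def} to $(\bX,\bY)$ conditioned on $W$. This gives
\[
nH(Y)+\eta-(d+1)\log q\le\beta(nM-\eta).
\]
Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. We obtain \eqref{eq:goal}, and Theorem \ref{thm:hom} is proved.

\begin{proof}[Proof of Corollary \ref{cor:product}]
Write $\delta=\delta(R)$ and $\delta'=\delta(R')$. Consider integer random variables $X$, $Y=(Y_1,\ldots,Y_d)$ and $Y'=(Y_1',\ldots,Y_e')$, and put $z=H(Y,Y')/(d+e)$. By subadditivity, $H(Y)\ge dz$ or $H(Y')\ge ez$, and by symmetry we may assume the former. Then for some $g\ge0$,
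\[
\frac{H(Y)}d=z+g,\qquad\frac{H(Y'|Y)}e=z-\frac de\,g.
\]
Applying \eqref{eq:def} conditioned on $Y$, we find $r'\in R'$ with
\[
H(X+r'\cdot Y'|Y)\ge\Big(1-\frac1{\delta'}\Big)\Big(z-\frac de\,g\Big)\ge\Big(1-\frac1{\delta'}\Big)z-dg.
\]
Theorem \ref{thm:hom}, applied to $X+r'\cdot Y'$ and $Y$, then provides $r\in R$ with
\[
H(X+r\cdot Y+r'\cdot Y')\ge\Big(1-\frac1{\delta\delta'}\Big)z+\Big(1-\frac{d+1}{\delta}\Big)g.
\]
The last term is nonnegative by Lemma \ref{lem:trivial}, so $\delta(R\times R')\ge\delta\delta'$.
\end{proof}

The next lemma justifies the comparison made after Theorem \ref{thm:main}. It is not used elsewhere.

\begin{lemma}\label{lem:remove}
If $R\subset\Q$ is finite, $|R|\ge3$ and $t\in R$, then $\delta(R)\le1+\delta(R\setminus\{t\})$.
\end{lemma}

\begin{proof}
Let $\delta=\delta(R)$. Given $X,Y$, put $M=\max_{r\in R\setminus\{t\}}H(X+rY)$. Let $U$ be an integer random variable, independent of $(X,Y)$, with $H(U)=H(X,Y)-M$. The vectors $\tilde X=(X,-tU)$ and $\tilde Y=(Y,U)$ satisfy $H(\tilde X+r\tilde Y)\le H(X,Y)$ for every $r\in R$. So \eqref{eq:hom} gives
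\[
H(X,Y)\ge\Big(1-\frac1\delta\Big)\big(H(Y)+H(X,Y)-M\big)+\frac1\delta H(X|Y).
\]
This rearranges to $M\ge\big(1-\frac1{\delta-1}\big)H(Y)$, as required.
\end{proof}

\section{Products of slope sets}\label{section5}

\subsection{Many lines through a point.}
The following inequality will take the place of the one-dimensional case of \eqref{eq:hom} in the iteration. For large $m$ it has essentially $1+\delta$ in place of $\delta$, and it uses only one extra slope, namely $0$.

\begin{prop}\label{prop:star}
Let $S\subset\Q\setminus\{0\}$ be a finite set with $|S|\ge2$, let $\delta=\delta(S)$ and let $m\ge1$. There is a number
\[
\lambda\ge\max\Big\{\frac32,\ 1+\delta-\frac{\delta^2}{\sqrt m}\Big\},
\]
depending only on $\delta$ and $m$, with the following property. Let $X,Y_1,\ldots,Y_m$ be rational random variables and let $W$ be any random variable. Suppose that
\[
x=H(X|Y_a,W)\qquad\text{and}\qquad y=H(Y_a|W)
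\]
do not depend on $a$, and put $\bar y=H(Y_1,\ldots,Y_m|W)/m$. Then
\begin{equation}\label{eq:star}
\max_{1\le a\le m}\ \max_{s\in S\cup\{0\}}H(X+sY_a|W)\ge\frac x\lambda+\frac y{2\lambda}+\Big(1-\frac3{2\lambda}\Big)\bar y.
\end{equation}
\end{prop}

\begin{proof}
Let $M$ be the left hand side of \eqref{eq:star} and let $h=H(X|W)$, so that $h\le M$. By the chain rule, $H(Y_a|X,W)=u$ for all $a$, where
\[
u=x+y-h.
\]
Apply Lemma \ref{lem:resample} with $p=\lfloor\sqrt m\rfloor+1\ge2$. Write $Y'=(Y_1',\ldots,Y_p')$ and $I=I(X;Y'|W)$. Then
\begin{equation}\label{eq:book}
H(Y'|W)=pu+I,\qquad H(X|Y',W)=h-I,\qquad I\ge\kappa(\bar y-u).
\end{equation}

Let $V=(Y_2'-Y_1',\ldots,Y_p'-Y_1')$, and note that $(Y_1',V)$ and $Y'$ determine each other. By Theorem \ref{thm:hom} and Lemma \ref{lem:cond}, applied to the pair $(X,Y_1')$ conditioned on $(V,W)$, there is $s\in S$ with
\[
H(X+sY_1'|V,W)\ge\Big(1-\frac1\delta\Big)H(Y_1'|V,W)+\frac1\delta H(X|Y',W).
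\]
Adding $H(V|W)$ to both sides, we get
\begin{equation}\label{eq:added}
H(X+sY_1',V|W)\ge H(Y'|W)-\frac1\delta H(Y_1'|V,W)+\frac1\delta H(X|Y',W).
\end{equation}
Since $s\ne0$, the variables $X+sY_1',\ldots,X+sY_p'$ determine $V$. Each of them has entropy at most $M$ given $W$, so the left hand side of \eqref{eq:added} is at most $pM$. On the right hand side we use \eqref{eq:book} and $H(Y_1'|V,W)\le y$. This yields
\[
pM\ge pu+\Big(1-\frac1\delta\Big)\kappa(\bar y-u)+\frac{h-y}{\delta}.
\]
Put
\[
\theta=\Big(1-\frac1\delta\Big)\frac\kappa p,\qquad c=1-\theta-\frac1{p\delta}.
\]
Dividing by $p$ and substituting $u=x+y-h$, we arrive at
\begin{equation}\label{eq:weighted}
M+ch\ge(1-\theta)x+cy+\theta\bar y.
\end{equation}

As $0<\kappa\le p$, we have $1/\delta\le1-\theta\le1$. Together with $p\ge2$, this gives $c\ge(1-\theta)/2>0$. We also know that $h\le M$ and, by subadditivity, that $y\ge\bar y$. So \eqref{eq:weighted} implies
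\[
(1+c)M\ge(1-\theta)\Big(x+\frac y2\Big)+\Big(1+c-\frac32(1-\theta)\Big)\bar y.
\]
This is \eqref{eq:star} with
\[
\lambda=\frac{1+c}{1-\theta}=1+\frac{\delta-1/p}{\delta(1-\theta)}.
\]

It remains to estimate $\lambda$. The bounds on $c$ and $\theta$ above give $\lambda\ge3/2$. Since $(1-1/m)^i\ge1-i/m$, we have
\[
\frac\kappa p\ge1-\frac{p-1}{2m}\ge1-\frac1{2\sqrt m},\qquad\text{and so}\qquad\delta(1-\theta)\le1+\frac{\delta}{2\sqrt m}.
\]
Using $p\ge\sqrt m$ and $\delta\ge2$, we conclude that
\[
\lambda-1\ge\Big(\delta-\frac1p\Big)\Big(1-\frac{\delta}{2\sqrt m}\Big)\ge\delta-\frac{1+\delta^2/2}{\sqrt m}\ge\delta-\frac{\delta^2}{\sqrt m}.\qedhere
\]
\end{proof}

\subsection{The iteration.}
Fix a finite set $R\subset\Q$ with $|R|\ge3$ and integer random variables $X,Y_1,\ldots,Y_d$. We first symmetrize. Let $\sigma$ be a uniformly random permutation of $\{1,\ldots,d\}$, independent of $(X,Y)$, and put $Z_i=Y_{\sigma(i)}$. Conditioned on $\sigma$, any entropy formed from linear combinations of $X,Z_1,\ldots,Z_d$ is unchanged when the $Z_i$ are permuted. In particular, the numbers
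\[
y_j=H(Z_j|Z_1,\ldots,Z_{j-1},\sigma)
\]
satisfy $y_1\ge\ldots\ge y_d\ge0$. For $0\le j<d$ put
\[
z_j=\frac{y_{j+1}+\ldots+y_d}{d-j},
\]
so that $z_0=H(Y)/d$.

We will choose a point of $R^d$ one coordinate at a time, starting from the last. For $\Delta\ge1$, say that a sequence $(r_{j+1},\ldots,r_d)\in R^{d-j}$ is \emph{$\Delta$-good} if
\[
H(X+r_{j+1}Z_{j+1}+\ldots+r_dZ_d\,|\,Z_1,\ldots,Z_j,\sigma)\ge\Big(1-\frac1\Delta\Big)z_j.
\]
Every sequence is $1$-good, and a $\Delta$-good sequence is $\Delta'$-good for $1\le\Delta'\le\Delta$. For $j=0$, the left hand side is an average of entropies $H(X+r\cdot Y)$ with $r\in R^d$. So to prove $\delta(R^d)\ge\Delta$ it is enough to find a $\Delta$-good sequence of length $d$ for every choice of $X,Y$.

\begin{lemma}\label{lem:step}
Let $1\le j\le d-2$ and let $(r_{j+1},\ldots,r_d)$ be a $\Delta$-good sequence in which $t\in R$ occurs at least $m\ge1$ times. Put $\delta=\delta(R\setminus\{t\})$. Then there is $r_j\in R$ such that $(r_j,\ldots,r_d)$ is $\lambda\Delta$-good, where $\lambda$ is the number from Proposition \ref{prop:star}.
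\end{lemma}

\begin{proof}
Let $A$ consist of $j$ and of $m-1$ indices $i>j$ with $r_i=t$. Put
\[
X'=X+tZ_j+\sum_{i>j}r_iZ_i,\qquad W=(Z_1,\ldots,Z_{j-1},\sigma),\qquad S=\{r-t:\ r\in R\setminus\{t\}\}.
\]
Then $\delta(S)=\delta$. The expression for $X'$ is symmetric in the variables $Z_a$ with $a\in A$. Hence none of
\[
H(X'|Z_a,W),\qquad H(Z_a|W),\qquad H(X'+sZ_a|W)
\]
depends on $a\in A$. So Proposition \ref{prop:star} applies to $X'$, $(Z_a)_{a\in A}$ and $W$, and the maximum in \eqref{eq:star} is attained at $a=j$ and some $s\in S\cup\{0\}$. We set $r_j=t+s\in R$.

Write $z=z_{j-1}$ and $g=y_j-z$. Since the $y_i$ are nonincreasing, we have $g\ge0$ and
\[
y=z+g,\qquad\bar y=\frac{y_j+\ldots+y_{j+m-1}}m\ge z.
\]
Moreover $z_j=z-g/(d-j)\ge z-g/2$. As the given sequence is $\Delta$-good,
\[
x=H(X'|Z_j,W)\ge\Big(1-\frac1\Delta\Big)z_j\ge\Big(1-\frac1\Delta\Big)z-\frac g2.
\]
All coefficients in \eqref{eq:star} are nonnegative, so we may substitute these bounds. The terms containing $g$ cancel, and we obtain
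\[
H(X'+sZ_j|W)\ge\Big(1-\frac1{\lambda\Delta}\Big)z.
\]
Thus $(r_j,\ldots,r_d)$ is $\lambda\Delta$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\delta=\delta(R\setminus\{t\})$ and $m=\lceil d^{2/3}\rceil$. We may assume that $d$ is large in terms of $R$. Begin with the $1$-good sequence of length $m$ all of whose entries equal $t$, and extend it $d-m$ times using Lemma \ref{lem:step}, always with the same $t$ and $m$. This gives
\[
\delta(R^d)\ge\Big(1+\delta-\frac{\delta^2}{\sqrt m}\Big)^{d-m}\ge(1+\delta)^{d-O_R(d^{2/3})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The upper bound is contained in Lemma \ref{lem:trivial}. For the lower bound we may assume that $d\ge3$. We have $\delta(R\setminus\{t\})=2$ for all three elements $t\in R$, so we are free to change $t$ at each step. Begin with any sequence of length $2$. To extend a sequence of length $n$, apply Lemma \ref{lem:step} with $t$ a most frequent entry and $m=\lceil n/3\rceil$. Then $\lambda\ge\max\{3/2,\,3-7/\sqrt n\}$, and hence
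\[
\delta(R^d)\ge\prod_{n=2}^{d-1}\max\Big\{\frac32,\ 3-\frac7{\sqrt n}\Big\}\ge3^{d-C\sqrt d}
\]
for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GAP}]
Let $R=\{0,1,2\}^d$, and let $A$ be a set as in the definition of $F_d(N)$. Take $Y$ uniform on $\{1,\ldots,N\}^d$, and choose $X$ as a function of $Y$ so that $X+r\cdot Y\in A$ for all $r\in R$. Then \eqref{eq:def} gives $|A|\ge N^{1-1/\delta(R)}$, and the lower bound follows from Theorem \ref{thm:three}.

For the upper bound, use the construction in Lemma \ref{lem:trivial} with $B=\lfloor N^{1/|R|}\rfloor+1$. Let $\psi:\Z^R\to\Z$ be the linear map which reads the coordinates, in some fixed order, as digits in base $B$. Every $(y_1,\ldots,y_d)\in\{1,\ldots,N\}^d$ is a value of $(\psi(Y_1),\ldots,\psi(Y_d))$. So the values of $\psi(X+r\cdot Y)$, over all $r\in R$, form a set with the required property. Its size is $O_d(B^{|R|-1})=O_d(N^{1-3^{-d}})$.
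\end{proof}

\end{document}
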